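\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{question}[lemma]{Question}
\theoremstyle{plain}
\newtheorem{theoremi}{Theorem}
\renewcommand{\thetheoremi}{\Alph{theoremi}}

\newcommand{\sL}{{\mathcal L}}
\newcommand{\sU}{{\mathcal U}}
\newcommand{\sM}{{\mathcal M}}
\newcommand{\sC}{{\mathcal C}}
\newcommand{\Zb}{{\mathbb Z}}
\newcommand{\Nb}{{\mathbb N}}
\numberwithin{equation}{section}

\begin{document}

\title{Dynamical comparison for products of groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ and $H$ be countably infinite groups, one of which contains an infinite abelian subgroup. We show that every free minimal action of $G\times H$ on a compact metrizable space has dynamical comparison. The same is true for every countable group with an infinite subnormal subgroup that is abelian or locally finite. We also show that, for arbitrary countable groups, the product of two minimal actions on infinite compact metrizable spaces always has comparison. No amenability or dimension hypothesis is needed. The proofs use the level sets of a single Urysohn function to make many boundaries small at once.
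\end{abstract}

\maketitle

\section{Introduction}

Dynamical comparison is the counterpart for group actions of strict comparison for C$^*$-algebras \cite{Ker20}. For a minimal action it asks that, whenever $A$ and $B$ are nonempty open sets with $\mu(A)<\mu(B)$ for all invariant Borel probability measures $\mu$, every closed subset of $A$ can be covered by finitely many open sets that can be translated to disjoint positions inside $B$. Together with the small boundary property (SBP) it characterizes almost finiteness for free actions of amenable groups \cite{KerSza20}, and in the absence of invariant measures it leads to purely infinite crossed products \cite{Ma19}. A basic problem is to determine for which groups it is automatic.

Most of what is known concerns amenable groups. Following work of Glasner and Weiss \cite{GlaWei95}, Downarowicz and Zhang \cite{DowZha23}, Kerr and Naryshkin \cite{KerNar21}, and Naryshkin \cite{Nar24a}, it was recently proved by Glasner and Liu that comparison holds for all actions of such groups on zero-dimensional spaces and for all free actions on finite-dimensional spaces \cite{GlaLiu26}. In arbitrary dimension Naryshkin established it for minimal actions of groups of polynomial growth \cite{Nar22}, for free minimal actions of abelian groups, and for many other amenable groups under a condition on the action called FCSB \cite{Nar24b}. Among nonamenable groups, comparison holds for topologically amenable minimal actions of a large class that includes many direct products \cite{GarGefKraNar23}, but these actions have no invariant measures. On the other hand, Boldrini and Prasad answered a question of Melleray \cite[Question~6.1]{Mel} by constructing topologically free minimal Cantor actions of the free group $F_\infty$ without comparison \cite{BolPra26}.

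We settle the problem here for nearly all direct products, in every dimension and whether or not there are invariant measures.

\begin{theoremi}\label{T-free}
Let $\Gamma$ be a countable group satisfying one of the following conditions:
\begin{enumerate}
\item $\Gamma$ has commuting infinite subgroups $G$ and $H$ such that $GH$ has finite index in $\Gamma$ and $G$ contains an infinite abelian subgroup,
\item $\Gamma$ has an infinite subnormal subgroup which is abelian or locally finite.
\end{enumerate}
Then every free minimal action of $\Gamma$ on a compact metrizable space has comparison. For actions on zero-dimensional spaces, ``abelian'' may be replaced by ``amenable'' in both conditions.
\end{theoremi}

This applies for example to $F_2\times F_2$, to $\Gamma_0\times\Zb$ for every countable group $\Gamma_0$, to the braid groups, to $\Zb^n\rtimes{\rm SL}_n(\Zb)$, and to the lamplighter group over any countably infinite group. For product actions one needs neither freeness nor any hypothesis on the groups.

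\begin{theoremi}\label{T-product}
Let $G\curvearrowright X$ and $H\curvearrowright Y$ be minimal actions of countable groups on infinite compact metrizable spaces. Then the product action $G\times H\curvearrowright X\times Y$ has comparison.
\end{theoremi}

Thus the product of two of the Boldrini--Prasad examples has comparison. These examples also show that freeness cannot simply be dropped in Theorem~\ref{T-free} (let $F_\infty\times\Zb$ act through its first factor) and that $Y$ cannot be a point in Theorem~\ref{T-product}. The closest precedent for Theorem~\ref{T-product} is the permanence of almost finiteness under products proved by Kopsacheilis, Liao, Tikuisis, and Vaccaro \cite{KopLiaTikVac24}, where the groups are amenable and one of the factors is assumed to be almost finite.

Our point of departure is the argument by which Kerr and Li showed that the SBP passes to products \cite{KerLi24}. They use one factor as a source of subdivision for the other, by letting a Urysohn function move a boundary through a family of pairwise disjoint level sets. They use this disjointness to obtain null sets. We use it in Section~\ref{S-Urysohn} to obtain subequivalences: when different translates of an open set $U$ are cut at different levels of one Urysohn function, all of the boundaries fit into a single copy of $U$, however many translates there are. In Section~\ref{S-subgroups} we convert an inequality of measures into a fractional transport, which we round to an integral one by gathering mass along the orbits of a normal subgroup. The Urysohn lemma keeps the rounding error small, and this yields Theorem~\ref{T-free}. Theorem~\ref{T-product} is proved in Section~\ref{S-product}.

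Some other debts should be recorded. Staggered level sets go back to Kolmogorov and Ostrand \cite{Ost65}, and covers whose boundaries are jointly small are the subject of Naryshkin's FCSB. Lemma~\ref{L-greedy} is a variant of \cite[Lemma~3.1]{Nar22}. The passage from a normal subgroup to the ambient group has a precedent for almost finiteness in \cite{Nar24a}, and our route through commuting subgroups follows Gaboriau's computations of cost \cite{Gab00}.

We note two consequences for the actions $\Gamma\curvearrowright Z$ in Theorem~\ref{T-free}. If there is no invariant measure then $C(Z)\rtimes_\lambda\Gamma$ is purely infinite, since this holds for every topologically free minimal action with comparison and no invariant measure \cite{Ma19}. If $\Gamma$ is amenable and the action has the SBP then it is almost finite, by the characterization from \cite{KerSza20} recalled above.

\section{A Urysohn lemma for subequivalence}\label{S-Urysohn}

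Throughout, $\Gamma\curvearrowright Z$ is a continuous action of a countable group on a nonempty compact metrizable space. For a function $f$ on $Z$ and $s\in\Gamma$ we put $(sf)(z)=f(s^{-1}z)$. Given a subgroup $\Lambda$, we write $\sM_\Lambda(Z)$ for the compact, possibly empty, set of $\Lambda$-invariant Borel probability measures, and we call a set $V\subseteq Z$ {\it $\Lambda$-full} if $\Lambda V=Z$.

Let $\sL$ and $\sU$ be the sets of bounded functions $Z\to\{0,1,2,\dots\}$ which are lower and upper semicontinuous, respectively. These are the finite sums of indicator functions of open sets and of closed sets, respectively.

\begin{definition}
For $f\in\sU$ and $g\in\sL$ we write $f\prec g$ if there are finitely many open sets $V_i$ and elements $s_i\in\Gamma$ with
\[
f\le\sum_i1_{V_i}\qquad\text{and}\qquad\sum_i1_{s_iV_i}\le g .
\]
For $f,g\in\sL$ we write $f\precsim g$ if $f_0\prec g$ for every $f_0\in\sU$ with $f_0\le f$. A minimal action has {\it comparison} if $f\precsim g$ whenever $f,g\in\sL$, $g\ne0$, and $\mu(f)<\mu(g)$ for all $\mu\in\sM_\Gamma(Z)$.
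\end{definition}

Restricting to indicator functions gives the property described in the introduction, so we will be proving a formally stronger statement.

If $f\in\sU$ and $f\le\sum_i1_{V_i}$ with the $V_i$ open, then there are open sets $V_i'$ with $\overline{V_i'}\subseteq V_i$ and $f\le\sum_i1_{V_i'}$. Indeed, as the $V_i'$ increase to the $V_i$, the compact sets $\{f>\sum_i1_{V_i'}\}$ decrease to the empty set. We refer to this as {\it shrinking}. In particular,
\begin{equation}\label{E-interpolate}
\begin{gathered}
\text{if $f_0\in\sU$, $f\in\sL$ and $f_0\le f$, then $f_0\le f_1\le f_2\le f$}\\
\text{for some $f_1\in\sL$ and $f_2\in\sU$.}
\end{gathered}
\end{equation}

The next lemma is standard (compare \cite{Ma21,Nar24b}) and will be used without comment.

\begin{lemma}
The relation $\precsim$ on $\sL$ is transitive and compatible with addition, and $f\precsim sg$ whenever $f\le g$ and $s\in\Gamma$.
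\end{lemma}

\begin{proof}
The last assertion is clear. If $f,f'\in\sL$ and $f_0\in\sU$ satisfies $f_0\le f+f'$, then shrinking gives $f_1,f_1'\in\sU$ with $f_1\le f$, $f_1'\le f'$ and $f_0\le f_1+f_1'$. Compatibility with addition follows.

For transitivity we claim that if $D_1,\dots,D_p$ are closed, $W_1,\dots,W_q$ are open, and $\sum_i1_{D_i}\le\sum_j1_{W_j}$, then there are open sets $O_{ij}\subseteq W_j$ such that $D_i\subseteq\bigcup_jO_{ij}$ for each $i$ and $O_{1j},\dots,O_{pj}$ are pairwise disjoint for each $j$. This is trivial for $q=0$. For $q\ge1$ the closed sets $D_i'=D_i\setminus(W_q\setminus\bigcup_{l<i}D_l)$ satisfy $\sum_i1_{D_i'}\le\sum_{j<q}1_{W_j}$, so by induction they admit such sets $O_{ij}$ for $j<q$. The compact sets $D_i\setminus\bigcup_{j<q}O_{ij}$ are then pairwise disjoint subsets of $W_q$, and we take the $O_{iq}$ to be pairwise disjoint open neighbourhoods of them in $W_q$.

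Now let $f_0\prec g$ and $g\precsim h$. By shrinking there are closed sets $D_i$ and elements $s_i$ with $f_0\le\sum_i1_{s_i^{-1}D_i}$ and $\sum_i1_{D_i}\le g$. Let $W_j$ and $t_j$ witness $\sum_i1_{D_i}\prec h$, and take $O_{ij}$ as in the claim. The sets $s_i^{-1}O_{ij}$ and the elements $t_js_i$ witness $f_0\prec h$.
\end{proof}

\begin{lemma}\label{L-greedy}
Let $f\in\sU$ and $g\in\sL$. Let $s_1,\dots,s_n$ be distinct elements of $\Gamma$, and put $D=\{s_1,\dots,s_n\}$ and $D'=\{s_j^{-1}s_k:j\le k\}$. Suppose that
\[
\sum_{t\in D'}f(tz)\le\sum_{s\in D}g(sz)\qquad\text{for all }z\in Z.
\]
Then $f\prec g$.
\end{lemma}

\begin{proof}
Set $f_0=f$ and $g_0=g$, and for $k=1,\dots,n$ define
\[
m_k=\min(f_{k-1},s_k^{-1}g_{k-1}),\qquad f_k=f_{k-1}-m_k,\qquad g_k=g_{k-1}-s_km_k .
\]
Then $f_k=(f_{k-1}-s_k^{-1}g_{k-1})_+\in\sU$ and $g_k=(g_{k-1}-s_kf_{k-1})_+\in\sL$.

Suppose that $f_n(z)>0$ for some $z$. For each $k$ we then have $g_k(s_kz)=0$, that is, $g(s_kz)=\sum_{j\le k}m_j(s_j^{-1}s_kz)$. Since $k$ is determined by $j$ and $s_j^{-1}s_k$, and since $e\in D'$, we get
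\[
\sum_{s\in D}g(sz)\le\sum_{t\in D'}\sum_{j=1}^nm_j(tz)=\sum_{t\in D'}(f-f_n)(tz)<\sum_{t\in D'}f(tz),
\]
contrary to hypothesis. Thus $f_n=0\prec g_n$.

It remains to show that $f_k\prec g_k$ implies $f_{k-1}\prec g_{k-1}$. By shrinking there are open sets $V_i$ and elements $t_i$ such that $f_k\le\sum_i1_{V_i}$ and $\sum_i1_{t_i\overline{V_i}}\le g_k$. The function $r=g_{k-1}-\sum_i1_{t_i\overline{V_i}}$ lies in $\sL$ and dominates $s_km_k$. Hence
\[
f_{k-1}\le\sum_i1_{V_i}+s_k^{-1}r\qquad\text{and}\qquad\sum_i1_{t_iV_i}+r\le g_{k-1}.
\]
Writing $r$ as a sum of indicator functions of open sets, we obtain $f_{k-1}\prec g_{k-1}$.
\end{proof}

We come to the Urysohn lemma. What matters is that the bound on $R$ does not depend on $k$.

\begin{lemma}\label{L-Urysohn}
Let $P\subseteq U\subseteq Z$ with $P$ compact and $U$ open, and let $s_1,\dots,s_k$ be elements of a subgroup $\Lambda$. Then there are open sets $O_1,\dots,O_k$ and $R$ such that
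\begin{enumerate}
\item $s_iP\subseteq O_i\subseteq s_iU$ and $\partial O_i\subseteq R$ for all $i$,
\item $1_R\precsim1_U$, and $\lambda(R)\le\lambda(U)$ for all $\lambda\in\sM_\Lambda(Z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a continuous function $\varphi:Z\to[0,1]$ which is $1$ on $P$ and $0$ off $U$. The open sets $R_i=\{\frac{i-1}{k}<\varphi<\frac ik\}$ are pairwise disjoint subsets of $U$. Put $O_i=s_i\{\varphi>\frac{2i-1}{2k}\}$ and $R=\bigcup_is_iR_i$. Then $\partial O_i\subseteq s_iR_i$, and $1_R\le\sum_is_i1_{R_i}$ while $\sum_i1_{R_i}\le1_U$.
\end{proof}

\begin{lemma}\label{L-gather}
Let $\Lambda$ be a subgroup and $V$ a $\Lambda$-full open set. Then there are pairwise disjoint open sets $Z_1,\dots,Z_k$ and $s_1,\dots,s_k\in\Lambda$ such that the operator
\[
Tu=\sum_{i=1}^ks_i^{-1}(1_{Z_i}u)
\]
has the following properties for every bounded lower semicontinuous $u\ge0$:
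\begin{enumerate}
\item $Tu$ is lower semicontinuous and vanishes off $V$,
\item $\lambda(Tu)\le\lambda(u)\le\lambda(Tu)+\|u\|\lambda(V)$ for all $\lambda\in\sM_\Lambda(Z)$,
\item if $u\in\sL$ then $Tu\in\sL$ and $Tu\precsim u\precsim Tu+\|u\|1_V$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a compact set $P\subseteq V$ and $s_1,\dots,s_k\in\Lambda$ with $\bigcup_is_iP=Z$. Apply Lemma~\ref{L-Urysohn} with $U=V$, and set $Z_i=O_i\setminus\bigcup_{j<i}\overline{O_j}$. Since $s_i^{-1}Z_i$ is an open subset of $V$, (1) holds. Every point outside $R$ lies in some $Z_i$, so that
\[
\sum_i1_{Z_i}u\le u\le\sum_i1_{Z_i}u+\|u\|1_R .
\]
Together with Lemma~\ref{L-Urysohn}(2) this gives (2) and (3).
\end{proof}

\section{Normal subgroups and the proof of Theorem~\ref{T-free}}\label{S-subgroups}

From now on $\Gamma\curvearrowright Z$ is minimal and $Z$ is infinite. Then $Z$ has no isolated points, so each orbit meets each nonempty open set $O$ in an infinite set. Consequently, for every $n\in\Nb$, every point has an open neighbourhood $U$ with $n$ pairwise disjoint translates inside $O$. In particular $n1_U\precsim1_O$.

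In the following definition, as everywhere, $\precsim$ refers to the action of the whole group $\Gamma$.

\begin{definition}
A subgroup $\Lambda$ of $\Gamma$ is {\it slim} if for every nonempty open set $O$ there is a $\Lambda$-full open set $V$ with $1_V\precsim1_O$. It is {\it decisive} if $f\precsim g+1_O$ for every nonempty open set $O$ and all $f,g\in\sL$ satisfying $\lambda(f)\le\lambda(g)$ for all $\lambda\in\sM_\Lambda(Z)$.
\end{definition}

For a slim subgroup we can arrange that $n1_V\precsim1_O$ for any prescribed $n$. Every subgroup containing a slim subgroup is slim, and every subgroup of a decisive subgroup is decisive. A subgroup $\Lambda$ of finite index $n$ is slim: if $\Gamma=\bigcup_{j=1}^n\Lambda t_j$ and $U$ is a nonempty open set with $n1_U\precsim1_O$, take $V=\bigcup_jt_jU$.

We will push slimness down from $\Gamma$ to a small subgroup, where it implies decisiveness, and then push decisiveness back up.

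\begin{lemma}\label{L-comparison}
If $\Gamma$ is decisive then the action has comparison.
\end{lemma}

\begin{proof}
Let $f,g\in\sL$ with $g\ne0$ and $\mu(f)<\mu(g)$ for all $\mu\in\sM_\Gamma(Z)$. Let $f_0\in\sU$ with $f_0\le f$, and take $f_1$ and $f_2$ as in \eqref{E-interpolate}. By lower semicontinuity there is an $n$ such that $\mu(g-f_2)\ge1/n$ for all $\mu\in\sM_\Gamma(Z)$. Choose a nonempty open set $O$ whose closure lies in $\{g>0\}$ and has $n$ pairwise disjoint translates. Then $g'=g-1_{\overline O}$ lies in $\sL$ and $\mu(f_1)\le\mu(g')$ for all $\mu\in\sM_\Gamma(Z)$. Thus $f_1\precsim g'+1_O\le g$, and so $f_0\prec g$.
\end{proof}

\begin{lemma}\label{L-base}
Let $\Lambda$ be an infinite slim subgroup. Suppose that $\Lambda$ is cyclic or locally finite, or that $\Lambda$ is amenable and $Z$ is zero-dimensional. Then $\Lambda$ is decisive.
\end{lemma}

\begin{proof}
Let $f$, $g$ and $O$ be as in the definition of decisiveness, and let $f_0\in\sU$ with $f_0\le f$. Choose a $\Lambda$-full open set $V$ with $1_V\precsim1_O$ and put $g'=g+1_V$. Then $\lambda(f_0)<\lambda(g')$ for all $\lambda\in\sM_\Lambda(Z)$, and it suffices to show that $f_0\prec g'$.

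If $\Lambda$ is generated by $a$, let $D_n=\{e,a,\dots,a^{n-1}\}$, listed in this order. If $\Lambda$ is locally finite, let $(D_n)$ be an increasing sequence of finite subgroups with union $\Lambda$. For some $n$ we have $\sum_{s\in D_n}(f_0-g')(sz)<0$ for all $z$. Otherwise, since $(D_n)$ is a F{\o}lner sequence and $f_0-g'$ is upper semicontinuous, a cluster point of empirical measures would give a $\lambda\in\sM_\Lambda(Z)$ with $\lambda(f_0-g')\ge0$. Taking $D=D_n$ in Lemma~\ref{L-greedy}, we have $D'\subseteq D$, and therefore $f_0\prec g'$.

In the zero-dimensional case, monotone approximation and the compactness of $\sM_\Lambda(Z)$ give continuous integer-valued functions $p\ge f_0$ and $0\le q\le g'$ with $\lambda(p)<\lambda(q)$ for all $\lambda\in\sM_\Lambda(Z)$. Glasner and Liu proved that, for every action of a countably infinite amenable group on a compact zero-dimensional space, such a strict inequality implies that $p\le q$ in the clopen type semigroup \cite[Theorem~A(i)]{GlaLiu26}. Hence $p\prec q$.
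\end{proof}

Next is the fractional form of comparison, which holds for every group.

\begin{lemma}\label{L-fractional}
Let $\Lambda$ be a subgroup, and let $f\in\sU$ and $g\in\sL$. Suppose that $\{g>0\}$ is $\Lambda$-full and that $\lambda(f)<\lambda(g)$ for all $\lambda\in\sM_\Lambda(Z)$. Then there are a finite set $S\subseteq\Lambda$ and continuous functions $u_s\ge0$ for $s\in S$ such that
\[
f\le\sum_{s\in S}u_s\qquad\text{and}\qquad\sum_{s\in S}su_s\le g .
\]
\end{lemma}

\begin{proof}
By monotone approximation and the compactness of $Z$ and $\sM_\Lambda(Z)$, there are continuous functions $p\ge f$ and $0\le q\le g$ such that $\{q>0\}$ is $\Lambda$-full and $\lambda(p)<\lambda(q)$ for all $\lambda\in\sM_\Lambda(Z)$. Let $\sC$ be the convex set of sums $\sum_su_s$, where $(u_s)_{s\in\Lambda}$ is a finitely supported family in $C(Z)_+$ with $\sum_ssu_s\le q$.

Suppose that $\sC$ is disjoint from the open convex set of real continuous functions which are everywhere strictly greater than $p$. The Hahn--Banach theorem then gives a nonzero positive functional $\nu$ with $\nu(c)\le\nu(p)$ for all $c\in\sC$. For $v\in C(Z)_+$ put
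\[
\lambda(v)=\sup\Big\{\sum_s\nu(u_s):\sum_ssu_s=v\Big\},
\]
the supremum being over finitely supported families $(u_s)_{s\in\Lambda}$ in $C(Z)_+$. This map is $\Lambda$-invariant and positively homogeneous, it dominates $\nu$, and it is additive by the Riesz decomposition property. We have $\lambda(q)\le\nu(p)<\infty$, and some finite sum of $\Lambda$-translates of $q$ dominates $1$. Thus $\lambda$ is a nonzero finite $\Lambda$-invariant measure with $\lambda(q)\le\nu(p)\le\lambda(p)$, a contradiction. So some element of $\sC$ dominates $p$.
\end{proof}

\begin{lemma}\label{L-up}
Let $\Lambda\le\Lambda'$ be subgroups with $\Lambda$ normal in $\Lambda'$. If $\Lambda$ is slim and decisive then $\Lambda'$ is decisive.
\end{lemma}

\begin{proof}
Let $f,g\in\sL$ satisfy $\lambda(f)\le\lambda(g)$ for all $\lambda\in\sM_{\Lambda'}(Z)$, and let $O$ be a nonempty open set. Let $f_0\in\sU$ with $f_0\le f$, and take $f_1$ and $f_2$ as in \eqref{E-interpolate}. It suffices to show that $f_1\precsim g+1_O$.

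Choose a nonempty open set $O'$ with $3\cdot1_{O'}\precsim1_O$ and a $\Lambda$-full open set $V_0$ with $1_{V_0}\precsim1_{O'}$. Put $g'=g+1_{V_0}$. By Lemma~\ref{L-fractional} there are a finite set $S\subseteq\Lambda'$ and continuous functions $u_s\ge0$ with
\[
f_1\le f_2\le\sum_{s\in S}u_s\qquad\text{and}\qquad\sum_{s\in S}su_s\le g'.
\]
Set $n=|S|$ and $m=\|f_1\|$. Having fixed these, choose a $\Lambda$-full open set $V$ with $(n+m)1_V\precsim1_{O'}$, and let $T$ be as in Lemma~\ref{L-gather}. The functions $v_s=\lceil Tu_s\rceil$ lie in $\sL$ and satisfy $Tu_s\le v_s\le Tu_s+1_V$. Thus
\begin{equation}\label{E-round}
f_1\precsim Tf_1+m1_V\le\sum_{s\in S}v_s+m1_V\precsim\sum_{s\in S}sv_s+m1_V .
\end{equation}

Let $\lambda\in\sM_\Lambda(Z)$ and $s\in S$. By normality the measure $v\mapsto\lambda(sv)$ is again $\Lambda$-invariant, so Lemma~\ref{L-gather}(2) gives $\lambda(sv_s)\le\lambda(su_s)+\lambda(sV)$. Summing over $s$ and using the decisiveness of $\Lambda$, we obtain
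\[
\sum_{s\in S}sv_s\precsim g'+\sum_{s\in S}1_{sV}+1_{O'} .
\]
Combined with \eqref{E-round} this yields
\[
f_1\precsim g+1_{V_0}+(n+m)1_V+1_{O'}\precsim g+1_O .\qedhere
\]
\end{proof}

We turn to slimness. This is the only part of the argument that uses freeness.

\begin{lemma}\label{L-marker}
Suppose that the action is free. Let $\Lambda$ be a normal subgroup of a slim subgroup $\Lambda'$, and let $\Sigma$ be a subgroup with $\Lambda'=\Lambda\Sigma$. Let $K\subseteq\Lambda$ be finite and let $O$ be a nonempty open set. Then there are open sets $W_1,\dots,W_k$ and $R$ and elements $t_1,\dots,t_k\in\Sigma$ such that
\begin{enumerate}
\item the sets $t_ist_i^{-1}W_i$ for $s\in K$ and $1\le i\le k$ are pairwise disjoint,
\item $R\cup W_1\cup\dots\cup W_k$ is $\Lambda$-full,
\item $1_R\precsim1_O$.
\end{enumerate}
\end{lemma}

\begin{proof}
By freeness we can cover $Z$ by compact sets $P_1,\dots,P_r$ such that each $P_l$ has an open neighbourhood $U_l$ whose translates $sU_l$ for $s\in K$ are pairwise disjoint. Choose a $\Lambda'$-full open set $V$ with $r1_V\precsim1_O$, and then a compact set $P\subseteq V$ and a finite set $E\subseteq\Sigma$ such that $EP$ is $\Lambda$-full.

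For each $l$ apply Lemma~\ref{L-Urysohn} to $P\cap P_l\subseteq V\cap U_l$ and the elements of $E$. Taking all $l$ together, we obtain open sets $O_1,\dots,O_k$ covering $EP$, elements $t_i\in E$ such that each $t_i^{-1}O_i$ is contained in some $U_l$, and an open set $R$ which contains every $\partial O_i$ and satisfies $1_R\precsim r1_V\precsim1_O$. Put $K_i=t_iKt_i^{-1}\subseteq\Lambda$ and
\[
W_i=O_i\setminus\bigcup_{j<i}K_i^{-1}K_j\overline{O_j}.
\]
The $K_i$-translates of $O_i$ are pairwise disjoint, and $K_iW_i\cap K_jW_j=\emptyset$ for $j<i$. This gives (1).

For (2), consider a $\Lambda$-orbit. Let $i$ be the least index such that the orbit meets $O_i$, say at the point $z$. If $z\notin W_i$ then the orbit meets $\overline{O_j}$ for some $j<i$. As it misses $O_j$, it meets $\partial O_j\subseteq R$.
\end{proof}

\begin{lemma}\label{L-down}
Suppose that the action is free, and let $\Lambda$ be an infinite normal subgroup of a slim subgroup $\Lambda'$. Then $\Lambda$ is slim in each of the following cases:
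\begin{enumerate}
\item $\Lambda'=\Lambda\Sigma$ for some subgroup $\Sigma$ commuting with $\Lambda$,
\item $\Lambda$ is amenable.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $O$ be a nonempty open set. Choose a nonempty open set $O'$ with $2\cdot1_{O'}\precsim1_O$, a $\Lambda'$-full open set $B$ with $1_B\precsim1_{O'}$, and a finite set $F\subseteq\Lambda'$ with $FB=Z$. Put $n=|F|$.

(1). Choose finite sets $L\subseteq\Lambda$ and $C\subseteq\Sigma$ with $F^{-1}\subseteq LC$, and put $N=|C|^2$. Since $\Lambda$ is infinite there are $a_1,\dots,a_N\in\Lambda$ such that the sets $F^{-1}a_j$ are pairwise disjoint. Let $D$ be their union. For all $z$ and $j$ there is an $s\in F^{-1}a_j$ with $sz\in B$, and so
\[
\sum_{s\in D}1_B(sz)\ge N .
\]
Set $E=\bigcup_jLa_j$ and $K=E^{-1}E$. As $\Sigma$ commutes with $\Lambda$ we have $D\subseteq EC$ and $D^{-1}D\subseteq KC^{-1}C$.

Apply Lemma~\ref{L-marker} to $\Sigma$, $K$ and $O'$, and put $W=\bigcup_iW_i$. The $t_i$ commute with $K$, so the sets $sW$ for $s\in K=K^{-1}$ are pairwise disjoint. Hence for all $z\in Z$ and $c\in C^{-1}C$ there is at most one $s\in K$ with $scz\in W$, and therefore
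\[
\sum_{t\in D^{-1}D}1_W(tz)\le|C^{-1}C|\le N .
\]
By Lemma~\ref{L-greedy} we get $1_W\precsim1_B$. The $\Lambda$-full open set $W\cup R$ thus satisfies $1_{W\cup R}\precsim1_B+1_{O'}\precsim1_O$.

(2). Choose a set $K\subseteq\Lambda$ with $|K|=n^2+1$. By Lemma~\ref{L-marker}, applied with $\Sigma=\Lambda'$, there are open sets $W=\bigcup_iW_i$ and $R$ such that $V=W\cup R$ is $\Lambda$-full, $n1_R\precsim1_{O'}$, and $\lambda(W)\le1/|K|$ for all $\lambda\in\sM_\Lambda(Z)$. Let $T$ be given by Lemma~\ref{L-gather} for $\Lambda$ and $V$. Since $T1_B\in\sL$, the function $h=\lfloor\frac1nT1_B\rfloor$ lies in $\sL$, and $nh\le T1_B\precsim1_B$. The open set
\[
V'=F(\{h>0\}\cup R)
\]
therefore satisfies $1_{V'}\precsim nh+n1_R\precsim1_O$.

Suppose that $V'$ is not $\Lambda$-full. By amenability the nonempty closed $\Lambda$-invariant set $Z\setminus\Lambda V'$ supports some $\lambda\in\sM_\Lambda(Z)$. For $s\in F$ the measure $\lambda_s:A\mapsto\lambda(sA)$ is $\Lambda$-invariant and vanishes on $\{h>0\}\cup R$. It follows that $\lambda_s(V)\le1/|K|$ and that $T1_B\le(n-1)1_V$ almost everywhere with respect to $\lambda_s$. By Lemma~\ref{L-gather}(2),
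\[
\lambda(sB)=\lambda_s(B)\le\lambda_s(T1_B)+\lambda_s(V)\le\frac{n}{|K|}.
\]
Since $FB=Z$, summing over $s\in F$ gives $1\le n^2/|K|$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T-free}]
The space $Z$ on which $\Gamma$ acts is infinite by freeness. By Lemma~\ref{L-comparison} it suffices to show that $\Gamma$ is decisive. An infinite abelian group either is locally finite or has an infinite cyclic subgroup, and such a subgroup is normal. So in both (1) and (2) we are given an infinite subgroup $\Lambda$ which is cyclic or locally finite, or else amenable with $Z$ zero-dimensional. In (1) it is contained in $G$, and in (2) it is subnormal in $\Gamma$.

Assume (1). The subgroup $GH$ has finite index and hence is slim, so $H$ is slim by Lemma~\ref{L-down}(1). It follows that $\Lambda H$ is slim, and a second application of Lemma~\ref{L-down}(1) shows that $\Lambda$ is slim. By Lemma~\ref{L-base}, $\Lambda$ is decisive. Since $\Lambda$ is normal in $\Lambda H$, Lemma~\ref{L-up} shows that $\Lambda H$ is decisive, and hence so is its subgroup $H$. Now $H$ is slim, decisive, and normal in $GH$, so $GH$ is decisive by Lemma~\ref{L-up}. Finally, the normal core of $GH$ in $\Gamma$ is slim, being of finite index, and decisive, being a subgroup of $GH$. Thus $\Gamma$ is decisive by Lemma~\ref{L-up}.

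Assume (2). The amenable radical of a group is characteristic, so by induction along a subnormal series $\Lambda$ is contained in the amenable radical of $\Gamma$. Intersecting the series with this radical gives a chain
\[
\Lambda=\Lambda_0\trianglelefteq\Lambda_1\trianglelefteq\dots\trianglelefteq\Lambda_r\trianglelefteq\Gamma
\]
in which every $\Lambda_i$ is infinite and amenable. By Lemma~\ref{L-down}(2) and downward induction every $\Lambda_i$ is slim. Then $\Lambda_0$ is decisive by Lemma~\ref{L-base}, and repeated use of Lemma~\ref{L-up} shows that $\Gamma$ is decisive.
\end{proof}

\section{Product actions and the proof of Theorem~\ref{T-product}}\label{S-product}

For a product action the operator $T$ can be built from one factor. It then commutes exactly with the other group, which removes the need for Lemma~\ref{L-base}.

\begin{proof}[Proof of Theorem~\ref{T-product}]
Put $\Gamma=G\times H$ and $Z=X\times Y$. This action is minimal. By Lemmas~\ref{L-comparison} and \ref{L-up} it suffices to show that the normal subgroup $H$ is slim and decisive.

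Every nonempty open set $O\subseteq Z$ contains a product $A\times B$ of nonempty open sets. Write $Y=\bigcup_{j=1}^kh_jB$ with $h_j\in H$, and choose a nonempty open set $U\subseteq X$ with pairwise disjoint translates $g_1U,\dots,g_kU$ inside $A$. Then
\begin{equation}\label{E-strip}
1_{U\times Y}\le\sum_{j=1}^k1_{U\times h_jB}\precsim\sum_{j=1}^k1_{g_jU\times B}\le1_O .
\end{equation}
By symmetry there is a nonempty open set $U'\subseteq Y$ with $1_{X\times U'}\precsim1_O$. As $X\times U'$ is $H$-full, $H$ is slim.

For decisiveness we follow the proof of Lemma~\ref{L-up} with $\Lambda=\Lambda'=H$ up to the choice of $V$. This part of the proof uses only slimness. It produces $f_1$, $O'$, $V_0$, $g'$, a finite set $S\subseteq H$, the functions $u_s$, and the integers $n$ and $m$. By \eqref{E-strip} there is a nonempty open set $U\subseteq X$ such that $V=U\times Y$ satisfies $(n+m)1_V\precsim1_{O'}$.

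The set $V$ is $G$-full. Carry out the constructions of Lemmas~\ref{L-Urysohn} and \ref{L-gather} for $G$ and $V$, using a compact set of the form $P\times Y$ and a Urysohn function that depends only on the first coordinate. The sets $Z_i$ are then $H$-invariant, so that $T$ commutes with $H$. With $v_s=\lceil Tu_s\rceil$, the relation \eqref{E-round} holds as before, and now
\[
\sum_{s\in S}sv_s=\sum_{s\in S}\lceil T(su_s)\rceil\le Tg'+n1_V\precsim g'+n1_V .
\]
Therefore $f_1\precsim g+1_{V_0}+(n+m)1_V\precsim g+1_O$, and $H$ is decisive.
\end{proof}

The only direct products of two countably infinite groups not covered by Theorem~\ref{T-free} are those in which neither factor has an infinite abelian subgroup, such as the product of two Tarski monsters. For these we obtain comparison only for product actions, because Lemma~\ref{L-base} has no subgroup to start from. A similar gap in the theory of cost was closed by Khezeli \cite{Khe25}, who showed that every product of two countably infinite groups has fixed price one. This suggests the following.

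\begin{question}
Does every free minimal action of a direct product of two countably infinite groups have comparison? Is this true for every group with fixed price one?
\end{question}

\end{document}
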